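\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Tg}{T_{\rm gel}}
\newcommand{\B}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Sharp criterion and time estimates for gelation\\
in the Smoluchowski equation with size-dependent diffusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\footnotesize {\bf Abstract.}
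We study the coagulation--diffusion system
\[
\pa_t c_i-d_i\Delta c_i=\frac12\sum_{j=1}^{i-1}K_{j,i-j}c_jc_{i-j}-c_i\sum_{j=1}^\infty K_{i,j}c_j,
\qquad c_i(x,0)=\ep f_i(x),
\]
in the whole space $\R^N$, with positive nonincreasing diffusion coefficients $d_i$ and a gelling kernel such as $K_{i,j}=(ij)^{\alpha}$, $\frac12<\alpha\le1$. Hammond and Rezakhanlou suggested that diffusion in $\R^N$ may inhibit gelation. We determine exactly when it can. All nontrivial solutions lose mass in finite time if and only if $N\le2$ or $\sum_j j^{-2}\log(d_1/d_j)=\infty$. If this series converges, the gelation time for small $\ep$ is of order $\ep^{-2}$ for $N=1$, has logarithm of order $\ep^{-1}$ for $N=2$, and is infinite for $N\ge3$. We also obtain two-sided estimates when the series diverges and $N\ge 3$. For instance, $d_j=e^{-aj}$ gives $\log \Tg\asymp\ep^{-(\log4)/a}$. The upper bounds come from test functions adapted to dyadic ranges of sizes, and the lower bounds from subadditive weights in the size variable.}
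\end{quote}

\section{Introduction}

This paper is concerned with the loss of mass in the initial value problem for Smoluchowski's coagulation equation with diffusion,
\begin{equation}\label{eq}
\begin{cases}
\pa_t c_i(x,t)-d_i\Delta c_i(x,t)=Q_i^+(c)-Q_i^-(c), & (x,t)\in\R^N\times(0,\infty),\ i\in\N,\\
c_i(x,0)=\ep f_i(x), & x\in\R^N,\ i\in\N,
\end{cases}
\end{equation}
where $N\in\N=\{1,2,\dots\}$, $\ep>0$, and
\[
Q_i^+(c)=\frac12\sum_{j=1}^{i-1}K_{j,i-j}\,c_jc_{i-j},\qquad
Q_i^-(c)=c_i\sum_{j=1}^\infty K_{i,j}\,c_j .
\]
The unknown $c_i\ge0$ is the concentration of clusters of size $i$. These clusters diffuse with coefficient $d_i$ and merge with clusters of size $j$ at the rate $K_{i,j}=K_{j,i}\ge0$. Throughout the paper we assume
\begin{gather}
d_1\ge d_2\ge d_3\ge\dots>0,\label{D}\\
0\le f_i\in L^1(\R^N)\cap L^\infty(\R^N),\qquad 0<m_f:=\sum_{i}i\|f_i\|_{L^1}<\infty.\label{F}
\end{gather}
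We use the usual notion of weak solution (see \cite{LM,HR}).

\begin{definition}
A \emph{solution} of \eqref{eq} is a sequence of nonnegative functions $c_i\in C([0,\infty);L^1(\R^N))$ such that $Q_i^\pm(c)\in L^1(\R^N\times(0,T))$ for all $T>0$ and
\begin{equation}\label{duhamel}
c_i(t)=\ep e^{d_it\Delta}f_i+\int_0^te^{d_i(t-s)\Delta}\big(Q_i^+(c)-Q_i^-(c)\big)(s)\,ds .
\end{equation}
Its \emph{mass} and its \emph{gelation time} are
\[
M(t)=\sum_{i}i\int_{\R^N}c_i(x,t)\,dx,\qquad \Tg=\sup\{t\ge0\;;\;M(t)=M(0)\}.
\]
\end{definition}

The mass is nonincreasing (Lemma \ref{flux}). Although each collision preserves it, mass can escape to infinite size in finite time. This is called gelation.

In the spatially homogeneous case, kernels with $K_{i,j}\le C(i+j)$ admit mass-conserving solutions (Ball--Carr \cite{BC}), while the standard kernels of homogeneity larger than one produce gelation (Jeon \cite{Je}, Escobedo--Mischler--Perthame \cite{EMP}, Andreis--Iyer--Magnanini \cite{AIM}). Fournier \cite{Fo} showed that a lower bound for the kernel near the diagonal makes every nontrivial solution gel. We use the following dyadic form of his condition. With $I_n=\{i\in\N\;;\;2^n\le i<2^{n+1}\}$ for $n\ge0$, it reads
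\begin{equation}\label{K1}
\kappa_n:=2^{-n-1}\min_{i,j\in I_n}K_{i,j}>0,\qquad \Gamma:=\sum_{n=0}^\infty\kappa_n^{-1/2}<\infty .
\end{equation}

In the presence of diffusion, global weak solutions were constructed by Lauren\c{c}ot--Mischler \cite{LM}. Mass conservation for kernels of at most linear growth has been proved under various hypotheses by Hammond--Rezakhanlou \cite{HR}, Ca\~nizo--Desvillettes--Fellner \cite{CDF}, Norris \cite{No}, Breden--Desvillettes--Fellner \cite{BDF} and, recently, Bouton \cite{Bo}. Amann--Walker \cite{AW} obtained global strong solutions for small data when the rates are bounded and the diffusivity is bounded below.

Less is known for gelling kernels. In a bounded domain the mass cannot spread, and the homogeneous argument still gives gelation \cite[Corollary 8.2]{EMP}. In $\R^N$ it can spread. At the end of the introduction of \cite{HR}, Hammond and Rezakhanlou remark that diffusion may then inhibit gelation, and that dense initial data probably still gel. The closest earlier result known to us is that of Herrero--Vel\'azquez--Wrzosek \cite{HVW}, who constructed gelling solutions for $K_{i,j}=ij$ and $d_i\equiv d$. In that case $u=\sum_i i^2c_i$ formally solves $\pa_tu=d\Delta u+u^2$, so the theorems of Fujita \cite{Fu} and Hayakawa \cite{Ha} point to $N=2$ as the critical dimension. For general kernels, or when $d_i$ depends on $i$, no such closed equation is available.

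Our first aim is to decide exactly when diffusion can prevent gelation. Our second aim is to find the size of $\Tg$ as $\ep\to0$. Besides \eqref{K1}, we assume that the kernel grows at most linearly in the larger size: for some $A>0$ and $p\ge0$,
\begin{equation}\label{K2}
K_{i,j}\le A\,i\,j^{p}\qquad\text{for }1\le j\le i .
\end{equation}
Under \eqref{K1} and \eqref{K2} a solution always exists (Proposition \ref{exist}). We do not claim uniqueness, and all our statements hold for every solution. We write $\|v\|=\max\{\|v\|_{L^1},\|v\|_{L^\infty}\}$, and we sometimes assume that
\begin{equation}\label{E}
\sum_k e^{2\lambda k}\|f_k\|<\infty\qquad\text{for some }\lambda>0 .
\end{equation}
The answer depends on the dimension and on the series
\[
\B:=\sum_{j=1}^\infty\frac1{j^2}\log\frac{d_1}{d_j}\in[0,\infty].
\]

\begin{theorem}\label{main}
Assume \eqref{K1} and \eqref{K2}.
\begin{itemize}
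\item[\bf (i)] If $N\le2$ or $\B=\infty$, then $\Tg<\infty$ for all $f$, all $\ep>0$ and every solution.
\item[\bf (ii)] If $N\ge3$, $\B<\infty$ and $f$ satisfies \eqref{E}, then there is $\ep_0>0$ such that every solution with $\ep\le\ep_0$ has $\Tg=\infty$.
\end{itemize}
\end{theorem}

Thus the criterion does not depend on the kernel. The condition $\B<\infty$ has the form of Brjuno's condition \cite{Br} in small divisor problems, and the reason is as follows. Clusters of size $2^n$ stay together for a time $1/d_{2^n}$. If their mass is $y_n$, they produce a mass $y_{n+1}\gtrsim y_n^2/d_{2^n}$ of clusters of size $2^{n+1}$. When $\B=\infty$, the small divisors $d_{2^n}$ overcome the repeated squaring, however small $y_0$ is.

\begin{example}
Conditions \eqref{K1} and \eqref{K2} hold for $K_{i,j}=i^\alpha j^\beta+i^\beta j^\alpha$ with $\alpha,\beta\in[0,1]$ and $\alpha+\beta>1$. This family includes the multiplicative kernel. They also hold for $K_{i,j}=(i+j)\log^r(1+\min\{i,j\})$ with $r>2$.
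\end{example}

Theorem \ref{main} follows from two estimates of the gelation time. To state them, put
\[
G(T):=\prod_{n=0}^\infty\min\Big\{T,\frac1{d_{2^n}}\Big\}^{2^{-n-1}},\qquad T\in[0,\infty].
\]
This function is nondecreasing, and $G(\infty)=\infty$ if and only if $\B=\infty$ (Lemma \ref{dyadic}). We begin with the upper bound.

\begin{theorem}\label{upper}
Assume \eqref{K1}. There is $C>0$, depending only on $N$, $d_1$, $\Gamma$ and $f$, such that every solution satisfies
\begin{equation}\label{up1}
G(\Tg)\le C\ep^{-1}\qquad\text{for all }\ep>0,\ N\ge1 ,
\end{equation}
and, for $0<\ep\le1$,
\begin{equation}\label{up2}
\Tg\le\begin{cases}C\ep^{-2}&\text{if }N=1,\\ \exp(C\ep^{-1})&\text{if }N=2.\end{cases}
\end{equation}
\end{theorem}

Since $G(T)=T$ for $T\le1/d_1$, \eqref{up1} also gives $\Tg\le C/\ep$ for large $\ep$. Dense data therefore gel in every dimension, as expected in \cite{HR}.

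The proof starts from the flux estimate of \cite{EMP,Fo}. For \eqref{up1} we localize it with a weight, as in Kaplan's method \cite{Ka}, and iterate over dyadic sizes. For \eqref{up2} we use space-time cut-off functions. In the critical case $N=2$ we average them over their scale, a device taken from Ikeda--Sobajima \cite{IS} and Ikeda--Sobajima--Wakasugi \cite{ISW}.

The lower bound reads as follows.

\begin{theorem}\label{lower}
Assume \eqref{K2}. In each of the following cases there are $\ep_0,c>0$ such that the stated bound holds for every solution with $0<\ep\le\ep_0$.
\begin{itemize}
\item[\bf (i)] If $\B<\infty$ and $f$ satisfies \eqref{E}, then
\[
\Tg\ge\begin{cases}c\,\ep^{-2}&\text{if }N=1,\\ \exp(c\,\ep^{-1})&\text{if }N=2,\\ \infty&\text{if }N\ge3.\end{cases}
\]
\item[\bf (ii)] If $N\ge3$, $\B=\infty$ and $f_k=0$ for $k\ge2$, then $G(\Tg)\ge c\,\ep^{-1/2}$. If moreover $j\mapsto\log(1/d_j)$ is concave, then $G(\Tg)\ge c\,\ep^{-1}$.
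\end{itemize}
\end{theorem}

Here the proof uses an exponential moment whose exponent decreases in time, as in proofs of the Cauchy--Kovalevskaya theorem. The moment is corrected by a subadditive weight that compensates for the small divisors.

For typical diffusion coefficients the two theorems give the following explicit estimates. We write $X\asymp Y$ if $X/Y$ stays between two positive constants for all small $\ep$ and all solutions.

\begin{corollary}\label{cor}
Assume \eqref{K1}, \eqref{K2} and $f_k=0$ for $k\ge2$.
\begin{itemize}
\item[\bf (i)] If $d_j=j^{-\beta}$ with $\beta\ge0$, or $d_j=\exp(-j^\gamma)$ with $0<\gamma<1$, then for small $\ep$
\[
\Tg\asymp\ep^{-2}\quad(N=1),\qquad \log\Tg\asymp\ep^{-1}\quad(N=2),\qquad \Tg=\infty\quad(N\ge3).
\]
\item[\bf (ii)] If $N\ge3$ and $d_j=e^{-aj}$ with $a>0$, then $\log\Tg\asymp\ep^{-(\log4)/a}$.
\item[\bf (iii)] If $N\ge3$ and $d_j=\exp(-j^\gamma)$ with $\gamma>1$, then $\log\Tg\asymp(\log(1/\ep))^{\gamma/(\gamma-1)}$.
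\end{itemize}
\end{corollary}

\begin{remark}
When $\B=\infty$ and $N\ge3$, we determine $G(\Tg)$ up to a constant factor only in the concave case. In general we obtain $\log G(\Tg)\asymp\log(1/\ep)$. When $\B=\infty$ and $N\le2$, we prove only upper bounds for $\Tg$. Theorem \ref{main} is not affected by these restrictions.
\end{remark}

Finally, whether all of the mass eventually gels depends on the dimension alone.

\begin{theorem}\label{final}
Assume \eqref{K1} and \eqref{K2}. For every solution, $\lim_{t\to\infty}M(t)=0$ if $N\le2$, and $\lim_{t\to\infty}M(t)>0$ if $N\ge3$.
\end{theorem}

Section 2 contains the facts that we need about $G$, the mass flux and the cut-off functions. We prove the upper bounds in Section 3 and the lower bounds in Section 4, where we also deduce Theorem \ref{main} and Corollary \ref{cor}. Section 5 contains the proof of Theorem \ref{final}. Solutions are constructed in the Appendix.

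\section{Preliminaries}

\subsection{Basic properties of the function $G$}

\begin{lemma}\label{dyadic}
For a nondecreasing real sequence $(\omega_j)_{j\ge1}$, put $S(\omega)=\sum_{n\ge0}2^{-n-1}\omega_{2^n}$. Then
\begin{equation}\label{cond}
S(\omega)\le\sum_{j=1}^\infty\frac{\omega_j}{j(j+1)}\le2S(\omega)-\omega_1 .
\end{equation}
The function $G$ is nondecreasing and continuous on $[0,\infty)$, and $G(T)\to G(\infty)$ as $T\to\infty$. Moreover, $G(\infty)=\infty$ if and only if $\B=\infty$.
\end{lemma}

\begin{proof}
We have $\sum_{j\in I_n}\frac1{j(j+1)}=2^{-n-1}$ and $\omega_{2^n}\le\omega_j\le\omega_{2^{n+1}}$ for $j\in I_n$. Summation over $n$ gives \eqref{cond}.

Since $\sum_n2^{-n-1}=1$, we have $G(T)=T$ for $T\le1/d_1$, and $\log G$ is a nondecreasing $1$-Lipschitz function of $\log T$. Monotone convergence gives $G(T)\to G(\infty)$. The last assertion follows from \eqref{cond} with $\omega_j=\log(d_1/d_j)$.
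\end{proof}

\subsection{The flux of mass}

For a solution $c$ and $n\ge0$, set
\[
\rho_n=\sum_{i\in I_n}ic_i,\qquad \rho=\sum_{n\ge0}\rho_n,\qquad
J_n=\sum_{i<2^{n+1}}\ \sum_{j\ge2^{n+1}-i}iK_{i,j}c_ic_j .
\]
The function $J_n$ is the flux of mass across the size $2^{n+1}$. It is integrable on $\R^N\times(0,T)$, because $J_n\le\sum_{i<2^{n+1}}iQ_i^-(c)$. Keeping only the terms with $i,j\in I_n$, we get
\begin{equation}\label{Jlow}
J_n\ge\kappa_n\rho_n^2 .
\end{equation}
The next lemma is the argument of \cite{EMP,Fo}, with the space variable included.

\begin{lemma}\label{flux}
Let $c$ be a solution, $0\le s\le t$, and let $\zeta\in C^2(\R^N\times[s,t])$ be bounded together with its derivatives. Then
\begin{equation}\label{weak}
\Big[\int_{\R^N}\sum_{i<2^{n+1}}ic_i\,\zeta\,dx\Big]_s^t
=\int_s^t\!\!\int_{\R^N}\Big(\sum_{i<2^{n+1}}ic_i\,(\pa_t\zeta+d_i\Delta\zeta)-J_n\zeta\Big)dx\,dr .
\end{equation}
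The mass is nonincreasing, and
\begin{equation}\label{loss}
M(0)-M(T)=\lim_{n\to\infty}\int_0^T\!\!\int_{\R^N}J_n\,dx\,dt .
\end{equation}
If \eqref{K1} holds, then
\begin{equation}\label{L2}
\|\rho_n\|_{L^2(\R^N\times(0,\infty))}\le(\ep m_f/\kappa_n)^{1/2},\qquad
\|\rho\|_{L^2(\R^N\times(0,\infty))}\le\Gamma(\ep m_f)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By the symmetry of $K$,
\[
\sum_{i<2^{n+1}}iQ_i^+(c)=\sum_{i+j<2^{n+1}}iK_{i,j}c_ic_j ,
\]
so that $\sum_{i<2^{n+1}}i(Q_i^+-Q_i^-)=-J_n$. Testing finitely many of the equations \eqref{duhamel} with $\zeta$ gives \eqref{weak}.

Now take $\zeta=1$ and let $n\to\infty$. This shows that $M$ is nonincreasing and proves \eqref{loss}. The same choice of $\zeta$ gives $\int_0^\infty\int_{\R^N} J_n\,dx\,dt\le M(0)=\ep m_f$. Hence \eqref{L2} follows from \eqref{Jlow} and Minkowski's inequality.
\end{proof}

\subsection{Choice of cut-off functions}

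Put $H(T)=\sqrt T$ if $N=1$, and $H(T)=\log T$ if $N=2$.

\begin{lemma}\label{cutoff}
Let $N\le2$ and $T\ge4$. There is a function $\zeta\in C^2(\R^N\times[0,T])$ with bounded derivatives such that $0\le\zeta\le1$, $\zeta(\cdot,T)=1$, $\zeta(x,0)=0$ for $|x|^2\le\sqrt T/2$, and
\[
\int_0^T\!\!\int_{\R^N}\big(|\pa_t\zeta|+d_1|\Delta\zeta|\big)^2dx\,dt\le\frac C{H(T)},
\]
where $C$ depends only on $d_1$.
\end{lemma}

\begin{proof}
Fix $\eta\in C^2(\R;[0,1])$ with $\eta=0$ on $(-\infty,1/2]$ and $\eta=1$ on $[1,\infty)$. Put $z=t+|x|^2$ and $\psi_R(x,t)=\eta(z/R)$. Since $|x|^2\le z$,
\[
|\pa_t\psi_R|+d_1|\Delta\psi_R|\le CR^{-1}\mathbf 1_{\{R/2\le z\le R\}} .
\]
If $N=1$, take $\zeta=\psi_T$. The set $\{z\le T\}$ has measure at most $2T^{3/2}$, so the integral is at most $CT^{-1/2}$.

If $N=2$, take
\[
\zeta=\frac2{\log T}\int_{\sqrt T}^T\psi_R\,\frac{dR}R .
\]
Only the values $R\in[z,2z]$ contribute to the derivatives of $\zeta$. Hence
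\[
|\pa_t\zeta|+d_1|\Delta\zeta|\le\frac C{z\log T}\,\mathbf 1_{\{\sqrt T/2\le z\le T\}} .
\]
The set $\{z\le\sigma\}$ has measure $\pi\sigma^2/2$. The integral is therefore at most
\[
\frac{C}{(\log T)^{2}}\int_{\sqrt T/2}^T\frac{d\sigma}{\sigma}\le \frac{C}{\log T}.
\]
In both cases the values at $t=0$ and $t=T$ follow from the choice of $\eta$.
\end{proof}

\section{Upper bound of gelation time}

In this section we assume \eqref{K1}.

\subsection{The cascade through dyadic sizes}

Let $\varphi(x)=a_N\exp(-\sqrt{1+|x|^2})$, with $a_N$ chosen so that $\int_{\R^N}\varphi\,dx=1$. Since $\Delta\sqrt{1+|x|^2}\le N$, we have $\Delta\varphi\ge-N\varphi$. Define the localized mass of clusters of size at least $2^n$ by
\[
Y_n(t)=\int_{\R^N}\sum_{i\ge2^n}ic_i(x,t)\,\varphi(x)\,dx .
\]
For each $t$, the sequence $Y_n(t)$ decreases to $0$ and is bounded by $a_NM(0)$.

\begin{lemma}\label{cascade}
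Suppose that $M(T)=M(0)$. If $n\ge0$, $0\le s<s+\tau\le T$ and $Nd_{2^n}\tau\le1$, then
\[
Y_{n+1}(s+\tau)\ge\frac{\tau\,Y_n(s)^2}{e^3\Gamma^2}.
\]
\end{lemma}

\begin{proof}
Take $\zeta=\varphi$ in \eqref{weak}. For $k\ge0$, subtract the identity with index $k-1$ from the identity with index $l$, and let $l\to\infty$. (For $k=0$ there is nothing to subtract, and we put $J_{-1}=0$.) By \eqref{loss}, the term containing $J_l$ tends to zero. Hence $Y_k$ is absolutely continuous on $[0,T]$, and
\[
Y_k'=\int_{\R^N}\Big(\sum_{i\ge2^k}d_i\,ic_i\,\Delta\varphi+J_{k-1}\varphi\Big)dx .
\]
Put $\delta=Nd_{2^n}$. By \eqref{D} we have $Y_n'\ge-\delta Y_n$. Since $\delta\tau\le1$, it follows that
\begin{equation}\label{persist}
Y_n(t)\ge e^{-1}Y_n(s)\qquad\text{for }s\le t\le s+\tau .
\end{equation}
For $k\ge n$, \eqref{Jlow} and Jensen's inequality give
\[
Y_{k+1}'\ge-\delta Y_{k+1}+\kappa_k\int_{\R^N}\rho_k^2\varphi\,dx\ge-\delta Y_{k+1}+\kappa_k(Y_k-Y_{k+1})^2 .
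\]
We multiply by $e^{\delta t}$ and integrate, and obtain
\[
\kappa_k\int_s^{s+\tau}(Y_k-Y_{k+1})^2dt\le e\,Y_{k+1}(s+\tau)\le e\,Y_{n+1}(s+\tau).
\]
Since $Y_n=\sum_{k\ge n}(Y_k-Y_{k+1})$, Minkowski's inequality yields
\[
\int_s^{s+\tau}Y_n^2\,dt\le e\,\Gamma^2\,Y_{n+1}(s+\tau).
\]
By \eqref{persist}, the left-hand side is at least $e^{-2}\tau Y_n(s)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

\begin{proof}[Proof of \eqref{up1}]
We may assume $\Tg>0$. Let $0<T<\Tg$ and put
\[
\tau_n=\frac{2^{-n-1}}N\min\Big\{T,\frac1{d_{2^n}}\Big\},\qquad t_n=\sum_{k<n}\tau_k\le T,\qquad y_n=Y_n(t_n).
\]
We have $y_0=\ep\int_{\R^N}\sum_iif_i\,\varphi\,dx>0$. Lemma \ref{cascade} shows that all $y_n$ are positive and that
\[
2^{-n-1}\log y_{n+1}-2^{-n}\log y_n\ge2^{-n-1}\log\frac{\tau_n}{e^3\Gamma^2}.
\]
As $y_n$ is bounded above, $\limsup_{n\to\infty}2^{-n}\log y_n\le0$. We sum over $n\ge0$ and use $\sum_{n\ge0}(n+1)2^{-n-1}=2$. The result is
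\[
-\log y_0\ge\log G(T)-\log(4Ne^3\Gamma^2).
\]
Letting $T\uparrow\Tg$, we conclude that
\[
\ep\,G(\Tg)\int_{\R^N}\sum_iif_i\,\varphi\,dx\le4Ne^3\Gamma^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{up2}]
Let $N\le2$ and $T\ge4$. Use \eqref{weak} on $[0,T]$ with the function $\zeta$ of Lemma \ref{cutoff}. Discard the term $-J_n\zeta\le0$ and let $n\to\infty$. This gives
\[
M(T)\le\int_{\R^N}\rho(x,0)\zeta(x,0)\,dx+\int_0^T\!\!\int_{\R^N}\rho\,\big(|\pa_t\zeta|+d_1|\Delta\zeta|\big)dx\,dt .
\]
By the Cauchy--Schwarz inequality and \eqref{L2},
\begin{equation}\label{decay}
M(T)\le\ep\int_{|x|^2>\sqrt T/2}\sum_iif_i\,dx+C\Gamma\Big(\frac{\ep m_f}{H(T)}\Big)^{1/2}.
\end{equation}
Choose $T_0\ge4$, depending only on $f$, such that the integral in \eqref{decay} is at most $m_f/2$ for $T\ge T_0$. If $T_0\le T<\Tg$, then $M(T)=\ep m_f$, and \eqref{decay} gives $H(T)\le C\Gamma^2/(\ep m_f)$. Hence
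\[
\Tg\le\max\{T_0,H^{-1}(C/\ep)\},
\]
which implies \eqref{up2} for $\ep\le1$.
\end{proof}

\section{Lower bound of gelation time}

In this section we assume \eqref{K2}. Put
\[
g(\tau)=\min\{1,(4\pi\tau)^{-N/2}\},\qquad h(\tau)=\int_0^\tau g(\sigma)\,d\sigma .
\]
The heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{\tau\Delta}v\|\le\|v\|,\qquad\|e^{\tau\Delta}v\|_{L^\infty}\le g(\tau)\|v\| .
\end{equation}

\subsection{A priori estimate and the proof of Theorem \ref{lower}}

The lower bounds rest on the following estimate.

\begin{proposition}\label{apriori}
Let $T,\lambda\in(0,\infty)$. Let $(q_j)$ and $(W_k)$ be positive sequences such that $\inf_kW_k>0$ and
\begin{equation}\label{W}
q_j\ge\int_0^Tg(d_jt)\,dt,\qquad j^pq_jW_{i+j}\le W_iW_j\qquad\text{for }1\le j\le i .
\end{equation}
Suppose that
\begin{equation}\label{small}
E:=\ep\sum_ke^{\lambda k}W_k\|f_k\|\le\frac\lambda{8A}.
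\end{equation}
Then every solution satisfies $\sup_{t\le T}\|c_k(t)\|\le2Ee^{-\lambda k/2}/W_k$ for all $k$, and $M(T)=M(0)$.
\end{proposition}

The weights are supplied by the next lemma. Part (i) plays the role of the counting lemma in Brjuno's method \cite{Br}. Part (ii) reflects the fact that splitting into halves is extremal for such recursions (compare Li--Reingold \cite{LR}).

\begin{lemma}\label{weights}
Let $(\omega_j)_{j\ge1}$ be nondecreasing, with $\sum_j\omega_j/(j(j+1))<\infty$.
\begin{itemize}
\item[\bf (i)] There is a sequence $(w_k)$ such that
\begin{equation}\label{defect}
w_k\ge\omega_1\quad(k\ge1),\qquad w_i+w_j-w_{i+j}\ge\omega_j\quad(1\le j\le i),
\end{equation}
and such that $w_k=o(k)$ and $w_1=\sum_j\omega_j/(j(j+1))$.
\item[\bf (ii)] If $(\omega_j)$ is concave and eventually constant, there is a sequence $(w_k)$ satisfying \eqref{defect} and $w_1\le S(\omega)+2(\omega_2-\omega_1)$.
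\end{itemize}
\end{lemma}

We prove these two statements in Sections 4.2 and 4.3. First we derive the theorems from them.

\begin{proof}[Proof of Theorem \ref{lower}]
{\bf (i)} Since $\B<\infty$, Lemma \ref{weights} (i) applies to $\omega_j=\log(j^p/d_j)$. The resulting sequence $(w_k)$ does not depend on $T$. Given $T>0$, put
\[
q_j=\frac{h(d_1T)}{d_j},\qquad W_k=h(d_1T)\,e^{w_k}.
\]
We have $\int_0^Tg(d_jt)\,dt=h(d_jT)/d_j\le q_j$, and the second inequality in \eqref{W} follows from \eqref{defect}. With $\lambda$ as in \eqref{E},
\[
E=\ep\,h(d_1T)\sum_ke^{\lambda k+w_k}\|f_k\| .
\]
The series converges because $w_k=o(k)$. By Proposition \ref{apriori}, there is $c>0$ such that $\Tg\ge T$ whenever $\ep h(d_1T)\le c$. It remains to note that $h(\tau)\le C\sqrt\tau$ if $N=1$, $h(\tau)\le C\log(2+\tau)$ if $N=2$, and $h(\infty)<\infty$ if $N\ge3$.

{\bf (ii)} Let $T\ge1/d_1$ and put
\[
\ell_j=\log\min\{T,1/d_j\},\qquad C_0=\max\{1,h(\infty)\},\qquad q_j=C_0e^{\ell_j}.
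\]
Then the first inequality in \eqref{W} holds, and $S(\ell)=\log G(T)$. Apply Lemma \ref{weights} (i) to $(\ell_j)$ and to $(\log(C_0j^p))$, and call the resulting sequences $(w_k)$ and $(\widetilde w_k)$. The second one does not depend on $T$. The weights $W_k=e^{w_k+\widetilde w_k}$ satisfy the second inequality in \eqref{W}. Taking $\lambda=1$, we get $E=C\ep e^{w_1}$, with $C$ independent of $T$ and $\ep$. By \eqref{cond},
\[
w_1\le2\log G(T)+\log d_1 .
\]
Hence there is $c>0$ such that $\Tg\ge T$ whenever $T\ge1/d_1$ and $\ep G(T)^2\le c$. By Lemma \ref{dyadic}, for small $\ep$ we can choose $T\ge1/d_1$ with $G(T)=(c/\ep)^{1/2}$. This proves the first bound.

Suppose now that $\log(1/d_j)$ is concave. Then $(\ell_j)$ is concave. It is also eventually constant, because $\B=\infty$ forces $d_j\to0$. We may therefore take $(w_k)$ from Lemma \ref{weights} (ii), which gives
\[
w_1\le\log G(T)+2\log(d_1/d_2).
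\]
The same argument now yields $G(\Tg)\ge c/\ep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
If $\B=\infty$, then $G(\infty)=\infty$, and \eqref{up1} gives $\Tg<\infty$. If $N\le2$, apply \eqref{up2} with $(\ep,f)$ replaced by $(1,\ep f)$. This proves Theorem \ref{main} (i). Part (ii) is contained in Theorem \ref{lower} (i).

In Corollary \ref{cor} (i) we have $\B<\infty$, so \eqref{up2} and Theorem \ref{lower} (i) apply. In the other two cases $\B=\infty$. As $T\to\infty$, in case (ii)
\[
\log G(T)=\sum_{n\ge0}2^{-n-1}\min\{\log T,a2^n\}=\frac a{\log4}\log\log T+O(1),
\]
and in case (iii) $\log G(T)$ is comparable to $(\log T)^{1-1/\gamma}$. The assertions follow from \eqref{up1} and Theorem \ref{lower} (ii), where we use the concave case for (ii).
\end{proof}

\subsection{Construction of the weights}

\begin{proof}[Proof of Lemma \ref{weights}]
{\bf (i)} Define
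\[
w_k=\omega_1+\sum_{s\ge2}(\omega_s-\omega_{s-1})\min\Big\{\frac ks,1\Big\}.
\]
Since $\sum_{j\ge s}\frac1{j(j+1)}=\frac1s$, Tonelli's theorem gives $w_1=\sum_j\omega_j/(j(j+1))<\infty$. Hence all $w_k$ are finite, and $w_k/k\to0$ by dominated convergence. Clearly $w_k\ge\omega_1$.

Each function $k\mapsto\min\{k/s,1\}$ is subadditive. If $s\le j\le i$, it equals $1$ at $i$, $j$ and $i+j$. Therefore
\[
w_i+w_j-w_{i+j}\ge\omega_1+\sum_{2\le s\le j}(\omega_s-\omega_{s-1})=\omega_j .
\]

{\bf (ii)} For $s\ge2$ put $\nu_s=2\omega_s-\omega_{s-1}-\omega_{s+1}\ge0$. Only finitely many $\nu_s$ are nonzero, and $\sum_{s>j}\nu_s=\omega_{j+1}-\omega_j$ for $j\ge1$. Hence
\begin{equation}\label{rep}
\omega_j=\omega_1+\sum_{s\ge2}\nu_s\big(\min\{j,s\}-1\big).
\end{equation}
Define
\[
\beta_s(k)=\frac k2\max\Big\{\log_2\frac sk,0\Big\}+\min\{2k,s\},\qquad
w_k=\omega_1+\sum_{s\ge2}\nu_s\big(\beta_s(k)-1\big).
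\]
Then $w_k\ge\omega_1$. In view of \eqref{rep}, the second inequality in \eqref{defect} follows from
\begin{equation}\label{beta}
\beta_s(i)+\beta_s(j)-\beta_s(i+j)\ge\min\{j,s\}\qquad(1\le j\le i).
\end{equation}

Suppose first that $i+j\le s$, and put $r=j/(i+j)\le1/2$. The second term of $\beta_s$ is subadditive. The first term contributes
\[
\frac{i+j}2\big(-r\log_2r-(1-r)\log_2(1-r)\big)\ge(i+j)r=j ,
\]
because the binary entropy is concave and thus at least $2r$ on $[0,1/2]$. Suppose next that $i+j>s$. Then $2i>s$, so $\beta_s(i)\ge s=\beta_s(i+j)$, while $\beta_s(j)\ge\min\{j,s\}$. This proves \eqref{beta}.

Finally,
\[
\beta_s(1)=\frac12\log_2s+2\le\sum_{n\ge0}2^{-n-1}\min\{2^n,s\}+2 .
\]
Together with \eqref{rep} and $\sum_{s\ge2}\nu_s=\omega_2-\omega_1$, this gives the bound for $w_1$.
\end{proof}

\subsection{Proof of Proposition \ref{apriori}}

Let $c$ be a solution and put
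\[
u_k(t)=\|c_k(t)\|_{L^\infty},\qquad v_k(t)=\|Q_k^+(c)(t)\|,\qquad a_k(t)=\ep\|f_k\|+\int_0^tv_k(s)\,ds .
\]
Discarding the loss term in \eqref{duhamel} and using \eqref{heat}, we obtain
\begin{equation}\label{au}
\|c_k(t)\|\le a_k(t),\qquad u_k(t)\le g(d_kt)a_k(0)+\int_0^tg(d_k(t-s))v_k(s)\,ds .
\end{equation}
In each product in $Q_k^+$ we put the $L^\infty$ norm on the smaller cluster. By \eqref{K2},
\begin{equation}\label{v}
v_k\le A\sum_{i+j=k,\ j\le i}i\,j^p\,a_iu_j .
\end{equation}
By induction on $k$, all these functions are bounded on $[0,T]$.

Fix $L\in\N$ and put $U_k=e^{\lambda k}W_k$. Let $\theta$ be the absolutely continuous solution of
\begin{equation}\label{theta}
\theta'(t)=2A\sum_{j\le L}\frac{U_j}{q_j}\,e^{-j\theta(t)}u_j(t),\qquad\theta(0)=0 .
\end{equation}
It exists on $[0,T]$ and is nondecreasing, since the right-hand side is nonnegative, bounded and Lipschitz in $\theta\ge0$. Define
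\[
b_k=a_k(0)+\int_0^Te^{-k\theta}v_k\,dt,\qquad X=\sum_{k\le L}U_kb_k<\infty .
\]
Since $v_k=a_k'$, integration by parts gives
\begin{equation}\label{b1}
b_k=e^{-k\theta(T)}a_k(T)+k\int_0^T\theta'e^{-k\theta}a_k\,dt .
\end{equation}
Moreover, $e^{-k\theta(t)}\le e^{-k\theta(s)}$ for $s\le t$. So \eqref{au}, \eqref{W} and Fubini's theorem yield
\begin{equation}\label{b2}
\int_0^Te^{-k\theta}u_k\,dt\le q_kb_k .
\end{equation}

By \eqref{W}, we have $j^pU_{i+j}\le U_iU_j/q_j$ for $j\le i$. Hence \eqref{v} and \eqref{theta} imply
\[
\sum_{k\le L}U_ke^{-k\theta}v_k
\le A\Big(\sum_{i\le L}iU_ie^{-i\theta}a_i\Big)\Big(\sum_{j\le L}\frac{U_j}{q_j}e^{-j\theta}u_j\Big)
=\frac{\theta'}2\sum_{i\le L}iU_ie^{-i\theta}a_i .
\]
We integrate over $[0,T]$ and use \eqref{b1}. This gives $X\le E+X/2$, that is, $X\le2E$. From \eqref{theta}, \eqref{b2} and \eqref{small} we then get
\[
\theta(T)\le2AX\le4AE\le\frac\lambda2 .
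\]
Using \eqref{b1} once more, we find for $k\le L$ and $t\le T$ that
\[
\|c_k(t)\|\le a_k(T)\le e^{k\theta(T)}b_k\le\frac{2Ee^{-\lambda k/2}}{W_k}.
\]
Since $L$ is arbitrary, this holds for all $k$.

Finally, $\inf_kW_k>0$, and $K$ grows at most polynomially. Therefore
\[
\int_0^T\!\!\int_{\R^N}J_n\,dx\,dt\le CT\sum_{i+j\ge2^{n+1}}iK_{i,j}\,e^{-\lambda(i+j)/2}\longrightarrow0\qquad(n\to\infty),
\]
and \eqref{loss} gives $M(T)=M(0)$. \qed

\section{Mass at infinite time}

We note that \eqref{K2} implies
\begin{equation}\label{Klin}
K_{i,j}\le A\,i^{p+1}j\qquad\text{for all }i,j\in\N .
\end{equation}

\begin{proof}[Proof of Theorem \ref{final}]
If $N\le2$, let $T\to\infty$ in \eqref{decay}.

Suppose that $N\ge3$, and let $k$ be the smallest index with $f_k\ne0$. By induction $c_i=0$ for $i<k$. Thus $Q_k^+(c)=0$, and
\[
\pa_tc_k-d_k\Delta c_k+Vc_k=0,\qquad V:=\sum_jK_{k,j}c_j .
\]
By \eqref{Klin} and \eqref{L2}, we have $V\in L^2(\R^N\times(0,\infty))$. Put $z(t)=\ep e^{d_kt\Delta}f_k$ and $\mu=\ep\|f_k\|_{L^1}$. Then $c_k\le z$ and $\|z(t)\|_{L^2}^2\le C(1+t)^{-N/2}$. Since $N\ge3$, it follows that
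\[
\Theta:=\int_0^\infty\!\!\int_{\R^N}Vz\,dx\,dt<\infty .
\]

Let $V_l=\min\{V,l\}$, and let $z_l$ solve $\pa_tz_l-d_k\Delta z_l+V_lz_l=0$ with $z_l(0)=\ep f_k$. Let $\xi_t$ be a Brownian motion with generator $d_k\Delta$ and initial density $\ep f_k/\mu$. Its density at time $t$ is $z(t)/\mu$. The Feynman--Kac formula and Jensen's inequality give
\[
\int_{\R^N}z_l(x,t)\,dx=\mu\,\mathbb E\exp\Big(-\int_0^tV_l(\xi_s,s)\,ds\Big)\ge\mu e^{-\Theta/\mu}.
\]
The difference $z_l-c_k$ solves the same equation as $z_l$, with zero initial value and source $(V-V_l)c_k$. Hence
\[
\|z_l(t)-c_k(t)\|_{L^1}\le\int_0^\infty\!\!\int_{\R^N}(V-V_l)z\,dx\,dt\longrightarrow0\qquad(l\to\infty).
\]
We conclude that $M(t)\ge k\mu e^{-\Theta/\mu}$ for all $t\ge0$.
\end{proof}

\appendix
\section*{Appendix: Existence of solutions}
\setcounter{section}{1}
\setcounter{theorem}{0}

The existence theory of \cite{LM} requires $K_{i,j}/j\to0$ as $j\to\infty$. For completeness we give a short construction that also covers the multiplicative kernel. It uses a truncation that lets mass escape, as in Lauren\c{c}ot \cite{La} for the homogeneous equation.

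\begin{proposition}\label{exist}
Under \eqref{K1} and \eqref{K2}, problem \eqref{eq} has a solution for every $\ep>0$.
\end{proposition}

\begin{proof}
Define $\widehat c_i$ recursively by
\[
\widehat c_i(t)=\ep e^{d_it\Delta}f_i+\int_0^te^{d_i(t-s)\Delta}Q_i^+(\widehat c\,)(s)\,ds .
\]
Each $\widehat c_i$ is bounded in $L^1\cap L^\infty$ on bounded time intervals.

For $l\in\N$, consider the equations \eqref{eq} for $i<2^l$, with $c_j$ set equal to $0$ for $j\ge2^l$. This is a finite system whose nonlinearity is polynomial and quasi-positive. It therefore has a local nonnegative solution $c^{(l)}$ in $L^1\cap L^\infty$. By induction $c_i^{(l)}\le\widehat c_i$, so this solution is global.

The identity \eqref{weak} holds for $c^{(l)}$ when $n<l$, and $\rho_n^{(l)}=0$ when $n\ge l$. Hence \eqref{L2} holds for $c^{(l)}$, uniformly in $l$.

Fix $i$ and $T$, and put $\Omega=\R^N\times(0,T)$. By \eqref{Klin} and \eqref{L2}, the terms $Q_i^\pm(c^{(l)})$ are bounded in $L^2(\Omega)$. By the $L^2$ regularity of the heat equation, the functions $c_i^{(l)}-\ep e^{d_it\Delta}f_i$ are bounded in $H^1(\Omega)$ for $2^l>i$. Rellich's theorem and a diagonal argument give a subsequence along which $c_i^{(l)}\to c_i$ almost everywhere in $\R^N\times(0,\infty)$, for every $i$. The limit satisfies $0\le c_i\le\widehat c_i$, and it satisfies \eqref{L2} by Fatou's lemma.

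By dominated convergence, $c_i^{(l)}c_j^{(l)}\to c_ic_j$ in $L^1(\Omega)$ for all $i,j$. The tails of the loss term satisfy
\[
\Big\|c_i^{(l)}\sum_{j\ge2^n}K_{i,j}c_j^{(l)}\Big\|_{L^1(\Omega)}
\le A\,i^{p+1}\|\widehat c_i\|_{L^2(\Omega)}(\ep m_f)^{1/2}\sum_{k\ge n}\kappa_k^{-1/2},
\]
and the same bound holds for $c$. The right-hand side does not depend on $l$ and tends to $0$ as $n\to\infty$. Thus $Q_i^\pm(c^{(l)})\to Q_i^\pm(c)$ in $L^1(\Omega)$, and we can pass to the limit in \eqref{duhamel} in $C([0,T];L^1(\R^N))$.
\end{proof}

\end{document}
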